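\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\vec{\mathbf}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}
\title{\bf{A short proof of the Gauss-Bonnet type formulas for stationary surfaces in the 4-dimensional Lorentz space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

Liu, Ma, Wang and Wang computed the total curvature of an algebraic spacelike stationary surface in $\mathbb{R}^4_1$ without bad singular ends from its topology, the degrees of its Gauss maps $\phi,\psi$, and the indices of its ends. We give a short self-contained proof of their formulas. The total curvature is a sum of fluxes of $\ln(\phi-\bar\psi)$, and by Euler's identity for homogeneous functions each flux is $2\pi$ times the order of $\phi-\bar\psi$. One computation therefore covers poles, regular ends and good singular ends. With one more lemma the method also covers bad singular ends, where the curvature integral is taken as a principal value.

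\bigskip
{\bf MSC(2000):\hspace{2mm} 53A10, 53C42, 53C45}

\tableofcontents

\section{Introduction}

A spacelike surface in the Lorentz space $\mathbb{R}^4_1$ is called \emph{stationary} if its mean curvature vector vanishes. Minimal surfaces in $\mathbb{R}^3$ are examples, and for those of finite total curvature which are complete, the Jorge-Meeks formula \cite{JM} gives the total curvature in terms of the genus and the ends.

In $\mathbb{R}^4_1$ there are two Gauss maps $\phi$ and $\psi$, and the function
\[
f=\phi-\bar\psi
\]
may tend to zero at an end. Liu, Ma, Wang and Wang \cite{LMWW} divided the ends where $\phi=\bar\psi$ into \emph{good} and \emph{bad singular ends}, and attached an index to each good one. Their main result (Theorems~5.1 and 5.6 there) extends the Jorge-Meeks formula to algebraic surfaces without bad singular ends. It also says that the total normal curvature vanishes. We reprove all of these statements as Theorem~\ref{thm-main}.

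The original proof applies Stokes' theorem to each of the two primitives $\dd\phi/f$ and $\dd\bar\psi/f$ of the curvature form. At a singular end their boundary integrals depend on which Gauss map dominates. The proof is prepared by separate results on convergence, on zeros of $f$ and on poles of $f$ (Proposition~4.3 and Lemmas~4.4, 4.5, 4.9 of \cite{LMWW}), and by a Lorentz transformation moving the poles away from the ends.

We also use Stokes' theorem, but with the primitive $*\dd f/f$, a constant multiple of the sum of those two. On a circle $|z|=\rho$ it equals $(\rho f_\rho/f)\,\dd\theta$. If the lowest term of $f$ has degree $\mu$, Euler's identity gives $\rho f_\rho/f\to\mu$, whichever Gauss map that term comes from and whatever the sign of $\mu$. Hence
\[
\int_M(K-\ii K^\perp)\,\dd M=2\pi\sum_p\,(\text{order of $f$ at $p$}),
\]
and the total normal curvature vanishes because the right side is real. One lemma replaces the four results above, and no residue calculation or Lorentz transformation is needed.

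In Section~2 we obtain the curvature form from a single bilinear identity, without the structure equations. Section~3 contains the lemma and Section~4 the theorem. Section~5, which is not needed for that proof, draws a further consequence. The order of $f$ also makes sense at a bad singular end, and the formula above remains true there as a principal value. As far as we know this is new.

We close with the related work. The formula for the curvature form is due to \cite{LMWW}, after related formulas of Al\'ias and Palmer \cite{AP}. Our two closing steps, the argument principle for $f$ and the count of zeros of the height differential, are also those of \cite{LMWW}. Integrating the Laplacian of a logarithm to count orders is classical. Close real-valued versions are the formula of Eschenburg, Guadalupe and Tribuzy \cite{EGT} for functions of absolute value type, and the Gauss-Bonnet formula with conical singularities \cite{Tr}. Reading the winding number of a harmonic mapping from its lowest terms is standard; see \cite{DHL,ST} and \cite[Section~2.2]{SZ}. The later papers \cite{Ma,MW,XM} quote the theorem from \cite{LMWW}, and we know of no other proof. No result of these papers is used in our proofs.

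\section{Weierstrass representation and curvature}

Extend the inner product $x_1^2+x_2^2+x_3^2-x_4^2$ complex bilinearly, and put
\[
\vec{V}(a,b)=\big(a+b,\,-\ii(a-b),\,1-ab,\,1+ab\big).
\]
Expanding the products gives
\begin{equation}\label{eq-V}
\langle\vec{V}(a,b),\vec{V}(a',b')\rangle=-2(a-a')(b-b'),\qquad
\overline{\vec{V}(a,b)}=\vec{V}(\bar b,\bar a).
\end{equation}

\begin{definition}
Let $\overline M$ be a compact Riemann surface of genus $g$, and let $M=\overline M\setminus\{p_1,\dots,p_r\}$. An \emph{algebraic stationary surface} is a spacelike immersion $\vec{x}:M\to\mathbb{R}^4_1$ with
\begin{equation}\label{eq-W}
\vec{x}_z\,\dd z=\vec{V}(\phi,\psi)\,\dd h,
\end{equation}
where the \emph{Gauss maps} $\phi,\psi$ are meromorphic functions and the \emph{height differential} $\dd h$ is a meromorphic $1$-form on $\overline M$. The points $p_j$ are its \emph{ends}.
\end{definition}

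As in \cite{LMWW}, $\phi$ and $\psi$ are assumed non-constant. Let $P_p,Q_p\ge0$ be their pole orders at $p\in\overline M$, so that $\sum_pP_p=\deg\phi$ and $\sum_pQ_p=\deg\psi$. The components of \eqref{eq-W} span the same space as $\dd h$, $\phi\,\dd h$, $\psi\,\dd h$, $\phi\psi\,\dd h$. So the least order of a component is
\begin{equation}\label{eq-ord}
\ord_p(\vec{x}_z\dd z)=\ord_p(\dd h)-P_p-Q_p .
\end{equation}
This is $0$ for $p\in M$, since $\vec{x}$ is an immersion. At an end we denote it by $-(d_j+1)$.

Put $f=\phi-\bar\psi$. By \eqref{eq-V} the induced metric is
\begin{equation}\label{eq-metric}
\dd s^2=\ee^{2\omega}|\dd z|^2=4|f|^2|\dd h|^2 .
\end{equation}
In a coordinate centered at $p\in M$, \eqref{eq-ord} and \eqref{eq-metric} show that $|z|^{P_p+Q_p}|f|$ stays away from $0$. Hence $\phi(p)\ne\bar\psi(p)$ in $\mathbb{C}\cup\{\infty\}$ for all $p\in M$. Let $S$ be the finite set of ends and poles of $\phi,\psi$. On $\overline M\setminus S$ the function $f$ is harmonic, and neither $f$ nor $\dd h$ vanishes.

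For $z=u+\ii v$, let $*$ be the complex linear operator on $1$-forms with $*\dd u=\dd v$ and $*\dd v=-\dd u$. It does not depend on the coordinate. The Gaussian and normal curvatures are given by
\[
K\,\dd M=-\dd{*}\dd\omega,\qquad K^\perp\dd M=-\dd\langle\dd\vec{y},\vec{y}^*\rangle,
\]
where $\vec{y},\vec{y}^*$ are null normal fields with $\langle\vec{y},\vec{y}^*\rangle=1$. Interchanging them only changes the sign of $K^\perp$.

\begin{proposition}\label{prop-curv}
On $\overline M\setminus S$,
\begin{equation}\label{eq-curv}
(-K+\ii K^\perp)\,\dd M=\dd\Big(\frac{*\dd f}{f}\Big)=-4\,\frac{f_zf_{\bar z}}{f^2}\,\dd u\wedge\dd v .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq-metric}, $\omega-\ln|f|$ is harmonic, which gives the real part of the first equality. By \eqref{eq-V} we may take
\[
\vec{y}=\vec{V}(\phi,\bar\phi),\qquad \vec{y}^*=-\frac{\vec{V}(\bar\psi,\psi)}{2|f|^2}.
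\]
Differentiating \eqref{eq-V} in $(a,b)$ and using $2\,\dd\phi=\dd f+\ii{*}\dd f$, we get
\[
\langle\dd\vec{y},\vec{y}^*\rangle=\frac{\dd\phi}{f}+\frac{\dd\bar\phi}{\bar f}
=\dd\ln|f|-\mathrm{Im}\,\frac{*\dd f}{f}.
\]
This gives the imaginary part. The second equality holds because $\dd{*}\dd f=0$.
\end{proof}

\section{Singular ends}

\begin{definition}\label{def-ends}
An end $p$ is \emph{regular} if $\phi(p)\ne\bar\psi(p)$ in $\mathbb{C}\cup\{\infty\}$, and \emph{singular} otherwise. At a singular end let $m,n$ be the multiplicities with which $\phi,\psi$ take their values. The end is \emph{bad} if $m=n$ and \emph{good} if $m\neq n$. The \emph{index} of a good singular end is
\[
\ind_p=m\ \text{ if } m<n,\qquad \ind_p=-n\ \text{ if } m>n.
\]
At regular ends and at points of $M$ we set $\ind_p=0$. We write $\ind_p^+=|\ind_p|$, and call $\widetilde d_j=d_j-\ind^+_{p_j}$ the \emph{multiplicity} of the end $p_j$.
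\end{definition}

The following lemma is all the local analysis that we need.

\begin{lemma}\label{lem-local}
Let $p$ be any point of $\overline M$ other than a bad singular end, and let $z=\rho\ee^{\ii\theta}$ be a coordinate centered at $p$. Put
\[
\mu_p=\ind_p^+-P_p-Q_p,\qquad w_p=\ind_p-P_p+Q_p .
\]
Then $f$ has winding number $w_p$ on small circles about $p$, and as $\rho\to0$,
\begin{equation}\label{eq-local}
\frac{\rho f_\rho}{f}=\mu_p+O(\rho),\qquad \frac{f_zf_{\bar z}}{f^2}=O\Big(\frac1\rho\Big).
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript $p$. Interchanging $\phi$ and $\psi$ replaces $f$ by $-\bar f$, keeps $\mu$, and changes the signs of $\ind$ and $w$. So we may assume $\ind\ge0$.

Expand $f$ in powers of $z$ and powers of $\bar z$. Its part of lowest degree is a single monomial
\[
f_0=c\,z^{\ind-P}\,\bar z^{\,-Q}=c\,\rho^{\mu}\ee^{\ii w\theta},\qquad c\ne0,
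\]
in which at least one of $z,\bar z$ has exponent zero. Indeed, if $\phi(p)\ne\bar\psi(p)$, then $\ind=0=PQ$, and $f_0$ is the leading polar term, or the constant $f(p)$ if there is no pole. Otherwise $\ind=m<n$. A finite common value then gives $P=Q=0$ and $f_0=cz^m$, while an infinite one gives $P=m$, $Q=n$ and $f_0=c\bar z^{\,-n}$.

The rest of the series is $O(\rho^{\mu+1})$, and its first derivatives are $O(\rho^\mu)$. Thus $f=f_0(1+O(\rho))$ has winding number $w$. Euler's identity $\rho\,\partial_\rho f_0=\mu f_0$ gives the first estimate. One of $\partial_zf_0,\partial_{\bar z}f_0$ is zero, so $f_zf_{\bar z}=O(\rho^{2\mu-1})$, which is the second.
\end{proof}

\begin{remark}
In \cite{LMWW} the index is defined as the winding number of $f$, after the common value has been made finite by a M\"obius transformation. Such a transformation does not change $m$ or $n$, and for a finite common value $w_p=\ind_p$. So the two definitions agree.
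\end{remark}

\section{Gauss-Bonnet type formulas}

\begin{theorem}[{\cite[Theorems 5.1 and 5.6]{LMWW}}]\label{thm-main}
Let $\vec{x}:M\to\mathbb{R}^4_1$ be an algebraic stationary surface of genus $g$ with ends $p_1,\dots,p_r$, none of which is a bad singular end. Then $\int_M|-K+\ii K^\perp|\,\dd M<\infty$, and
\begin{gather}
\int_MK^\perp\dd M=0,\qquad
\int_MK\,\dd M=-2\pi\Big(\deg\phi+\deg\psi-\sum_j\ind^+_{p_j}\Big),\label{eq-A}\\
\sum_j\ind_{p_j}=\deg\phi-\deg\psi .\label{eq-B}
\end{gather}
Moreover,
\begin{align}
\int_MK\,\dd M&=-4\pi\deg\phi+2\pi\sum_j\big(\ind^+_{p_j}+\ind_{p_j}\big)\label{eq-C}\\
&=-4\pi\deg\psi+2\pi\sum_j\big(\ind^+_{p_j}-\ind_{p_j}\big)\label{eq-D}\\
&=2\pi\Big(2-2g-r-\sum_j\widetilde d_j\Big).\label{eq-E}
\end{align}
\end{theorem}

\begin{proof}
The integral converges absolutely by \eqref{eq-curv} and \eqref{eq-local}, since $1/\rho$ is locally integrable in the plane.

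Choose a coordinate centered at each $p\in S$, and let $M_\varepsilon$ be $\overline M$ with the discs $\rho<\varepsilon$ removed. On their boundary circles $*\dd f=\rho f_\rho\,\dd\theta$. So Stokes' theorem gives
\begin{equation}\label{eq-stokes}
\int_{M_\varepsilon}(-K+\ii K^\perp)\,\dd M
=-\sum_{p\in S}\int_0^{2\pi}\frac{\rho f_\rho}{f}\Big|_{\rho=\varepsilon}\dd\theta .
\end{equation}
By \eqref{eq-local} the right side tends to $-2\pi\sum_p\mu_p$ as $\varepsilon\to0$. This is \eqref{eq-A}.

The form $\dd f/f$ is closed on $M_\varepsilon$, so $\sum_pw_p=0$. This is \eqref{eq-B}. Substituting it in \eqref{eq-A} gives \eqref{eq-C} and \eqref{eq-D}.

Finally, the orders of $\dd h$ add up to $2g-2$. Summing \eqref{eq-ord} over $\overline M$ therefore gives
\begin{equation}\label{eq-count}
\deg\phi+\deg\psi=2g-2+r+\sum_jd_j,
\end{equation}
which turns \eqref{eq-A} into \eqref{eq-E}.
\end{proof}

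\begin{remark}
Completeness was not used. The proof also explains the multiplicity: by \eqref{eq-ord} we have $\mu_{p_j}+\ord_{p_j}(\dd h)=-\widetilde d_j-1$, so $\dd s$ is comparable to $|z|^{-\widetilde d_j-1}|\dd z|$ at $p_j$.
\end{remark}

\begin{example}
Section~6 of \cite{LMWW} has a surface over $\mathbb{C}\setminus\{0\}$ with $\phi=z^2(z^2+a)$ and $\psi=z^4/(z^2+a)$, for suitable $a\neq0$. Both ends are good singular ends, and $\infty$ is a pole of both Gauss maps. At $0$, $\infty$ and the two roots of $z^2+a$, the orders $\mu_p$ are $2,-4,-1,-1$. Hence $\int_MK\,\dd M=2\pi\sum_p\mu_p=-8\pi$, as found there.
\end{example}

\section{Bad singular ends}

At a bad singular end the curvature integral does not converge absolutely, and its value depends on the shape of the neighborhoods removed \cite[Section~4]{LMWW}. We show that coordinate discs always give the same value.

Put $\kappa_p=\min(m,n)$ at a singular end and $\kappa_p=0$ elsewhere, and let $\mu_p=\kappa_p-P_p-Q_p$. Away from bad singular ends $\kappa_p=\ind^+_p$, so this extends the earlier definition of $\mu_p$. The first estimate in \eqref{eq-local} survives after averaging.

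\begin{lemma}\label{lem-bad}
In any coordinate $z=\rho\ee^{\ii\theta}$ centered at a bad singular end $p$,
\[
\int_0^{2\pi}\frac{\rho f_\rho}{f}\,\dd\theta=2\pi\mu_p+O(\rho).
\]
\end{lemma}

\begin{proof}
Here $\mu=\mu_p$ equals $m$ if the common value is finite and $-m$ if it is infinite. In both cases $f=\sum_{k\ge\mu}(A_kz^k+B_k\bar z^k)$ with $A_\mu B_\mu\ne0$. The function
\[
G(\rho,\zeta)=\sum_{k\ge\mu}\rho^{k-\mu}\big(A_k\zeta^k+B_k\zeta^{-k}\big)
\]
is holomorphic for small $|\rho|$ and $\frac13<|\zeta|<3$, and $f(\rho\ee^{\ii\theta})=\rho^\mu G(\rho,\ee^{\ii\theta})$. For small $\rho>0$ it has no zero on $|\zeta|=1$, because $f\neq0$ on the punctured disc. Thus
\[
\int_0^{2\pi}\frac{\rho f_\rho}{f}\,\dd\theta=2\pi\mu+\rho\oint_{|\zeta|=1}\frac{G_\rho}{G}\,\frac{\dd\zeta}{\ii\zeta},
\]
and it remains to bound the last integral.

The function $G(0,\zeta)=A_\mu\zeta^\mu+B_\mu\zeta^{-\mu}$ has $2m$ zeros in $\mathbb{C}\setminus\{0\}$, all simple. Fix $R\in(1,2)$ so that none lies on $|\zeta|=R$. By compactness there is $\delta>0$ such that, for all small $\rho$,
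\[
|G|\ge\delta\ \text{ on }|\zeta|=R,\qquad |G|+|G_\zeta|\ge\delta\ \text{ on }1\le|\zeta|\le R .
\]
By Hurwitz's theorem $G(\rho,\cdot)$ has at most $2m$ zeros in this annulus for small $\rho$. Now move the contour to $|\zeta|=R$. The new integral is bounded independently of $\rho$, and so is the residue $G_\rho/(\ii\zeta G_\zeta)$ at each zero crossed.
\end{proof}

\begin{theorem}\label{thm-bad}
Let $\vec{x}:M\to\mathbb{R}^4_1$ be any algebraic stationary surface. Define $M_\varepsilon$ as in the proof of Theorem~\ref{thm-main}, using arbitrary local coordinates. Then $\int_{M_\varepsilon}K^\perp\dd M\to0$ as $\varepsilon\to0$, and
\begin{align*}
\lim_{\varepsilon\to0}\int_{M_\varepsilon}K\,\dd M
&=-2\pi\Big(\deg\phi+\deg\psi-\sum_j\kappa_{p_j}\Big)\\
&=2\pi\Big(2-2g-r-\sum_j(d_j-\kappa_{p_j})\Big).
\end{align*}
\end{theorem}

\begin{proof}
The identities \eqref{eq-stokes} and \eqref{eq-count} did not use the hypothesis on the ends. By Lemmas~\ref{lem-local} and \ref{lem-bad}, the right side of \eqref{eq-stokes} still tends to $-2\pi\sum_p\mu_p$.
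\end{proof}

\begin{example}
Section~9 of \cite{LMWW} considers the incomplete surface
\[
M=\mathbb{C}\setminus\{0\},\qquad \phi=z+1,\qquad \psi=\frac{-1}{z-1},\qquad \dd h=\frac{z-1}{z^2}\,\dd z .
\]
The end $\infty$ is regular, and $0$ is a bad singular end with $m=n=1$. By Theorem~\ref{thm-bad} the principal value of $\int_M K\,\dd M$ is $-2\pi$. So it need not be a multiple of $4\pi$, unlike the total curvature in \eqref{eq-C}.
\end{example}

\noindent\textbf{Final remarks}

\medskip
Both theorems use the existence of a lowest degree in the expansion of $f$. They do not cover ends where a Gauss map has an essential singularity. Finding a Gauss-Bonnet type formula for such ends is Problem~1 of \cite{LMWW}, which we do not address.

\end{document}
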